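\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The finiteness theorem for discriminator clones]
{A short proof of the finiteness theorem for discriminator clones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two operations are equivalent with respect to a clone if each arises from the
other by substituting members of the clone for its variables. Lehtonen and
Szendrei proved that, with respect to the clone generated by the discriminator
on a $k$-element set, every operation is equivalent to one of arity
$k^k-k^{k-1}+1$. We give a short proof of this theorem from the definitions.
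It applies to every arity $d\ge k-1+k!\log_2k$. We also show that the least
arity with this property is asymptotic to $k!$.
\end{abstract}

\maketitle

\section{Introduction}

This note is about how many variables a function needs when functions that are
substitution instances of one another are regarded as the same. Given a clone
$\cl C$ on a set $A$, two operations on $A$ are called $\cl C$-equivalent if
each is obtained from the other by substituting members of $\cl C$ for its
variables. This is a relative of Green's relation $R$ in semigroup theory.
Henno~\cite{Henno} showed that for the clone of all operations it amounts to
having the same range. For the clone of projections, on the other hand,
equivalent operations depend on equally many variables.

Lehtonen and Szendrei~\cite{LS} asked which clones on a finite set give rise to
only finitely many equivalence classes, and proved that all clones containing
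the discriminator do. Their main theorem \cite[Theorem~4.1]{LS} states that if
$|A|=k\ge2$ and $\cl D$ is the clone generated by the discriminator, then each
$\cl D$-equivalence class has a member of arity $k^k-k^{k-1}+1$. They later
extended the finiteness statement to clones determined by a chain of
equivalence relations, automorphisms of the chain, and subsets~\cite{LS2}.
The two-element case is used in the study of clonoids in~\cite{L}.

The proof in~\cite{LS} starts from the Baker--Pixley theorem~\cite{BP} and
derives a criterion, in terms of internal isomorphisms, for one operation to be
a substitution instance of another. It then attaches to an operation, for each
$r\le k$, a set of functions on injective $r$-tuples, taken up to permutations
of the variables. These sets are shown to determine the equivalence class, and
are realized in small arity by a comparison with Stirling numbers.

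The proof given here needs no criterion for comparing two operations, and does
not treat the values of $r$ separately. Given $f\colon A^n\to A$, we construct
an encoding $\vect h\colon A^n\to A^d$ and a decoding
$\vect h'\colon A^d\to A^n$, with components in $\cl D$, such that
\[
f=f\circ\vect h'\circ\vect h .
\]
Then $f\circ\vect h'$ is the required $d$-ary operation. The encoding records
in binary which of at most $k^{k!}$ tables of values $f$ takes on the orbit of
its argument under the permutations of $A$. One construction serves all
$k\ge2$, and it rests only on an interpolation lemma that is proved in a few
lines in Section~3.

Several ingredients come from earlier work. From~\cite{LS} we retain the idea
of working orbit by orbit, the use of representatives whose coordinates form an
initial segment of $A$, and the estimate $k^{k!}$. The interpolation lemma is a
form of the known fact that $\cl D$ contains all pattern functions in the sense
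of Quackenbush~\cite{Q}, which is a special case of a theorem of
Pixley~\cite{P}. The switching operation in its proof is standard
(see \cite[Chapter~IV, \S9]{BS}). None of the cited results is assumed below.

The theorem is proved in Section~4, for every arity $d\ge k-1+k!\log_2k$. For
$k=2,3,4$ this gives $3,12,51$ in place of $3,19,193$. (A bound of the same
order could also be extracted from the estimates in~\cite{LS}.) We close with a
supplement, not needed for the proof, which determines the least possible arity
up to an additive error of $k$.

\section{Preliminaries}

Throughout, $A=\{0,1,\ldots,k-1\}$ with $k\ge2$. An \emph{operation} on $A$ is
a function $A^n\to A$ with $n\ge1$, and a \emph{clone} is a composition-closed
set of operations that includes all projections. For a clone $\cl C$, we call
$\vect h=(h_1,\ldots,h_m)\colon A^n\to A^m$ a \emph{$\cl C$-map} if
$h_1,\ldots,h_m\in\cl C$. Operations $f$ and $g$ are
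\emph{$\cl C$-equivalent} if $f=g\circ\vect h$ and $g=f\circ\vect h'$ for some
$\cl C$-maps $\vect h$ and $\vect h'$.

The \emph{discriminator} is the operation $t$ with $t(x,y,z)=z$ if $x=y$ and
$t(x,y,z)=x$ if $x\ne y$. The clones containing $t$ are the
\emph{discriminator clones}, and $\cl D$ is the least of them.

We write $\im(\vect a)$ for the set of coordinates of a tuple $\vect a$, and
$\vect 0$ for a tuple of zeros. The group $S_A$ of permutations of $A$ acts on
$A^n$ by $\sigma\vect a=(\sigma(a_1),\ldots,\sigma(a_n))$, and \emph{orbit}
always refers to this action. Since a bijection between subsets of $A$ extends
to a permutation, $\vect a$ and $\vect b$ are in the same orbit exactly when
$a_i=a_j\Leftrightarrow b_i=b_j$ for all $i,j$. The projections and $t$ commute
with all permutations, and composition preserves this property. Hence every
$\cl D$-map $\vect h$ satisfies
\begin{equation}
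\label{commute}
\vect h(\sigma\vect a)=\sigma\vect h(\vect a)
\qquad\text{for all $\vect a$ and all $\sigma\in S_A$.}
\end{equation}

\section{Interpolation by $\cl D$-maps}

\begin{lemma}
\label{interp}
Let $U\subseteq A^n$ be a nonempty set of tuples from pairwise distinct orbits.
Every function $\varphi\colon U\to A^m$ such that
$\im(\varphi(\vect a))\subseteq\im(\vect a)$ for all $\vect a\in U$ extends to
a $\cl D$-map $A^n\to A^m$.
\end{lemma}

\begin{proof}
The clone $\cl D$ contains the switching operation
\[
s(x,y,u,v)=t\bigl(t(x,y,u),t(x,y,v),v\bigr)=
\begin{cases}
u&\text{if $x=y$,}\\
v&\text{if $x\ne y$.}
\end{cases}
\]
We use induction on $|U|$. If $|U|=1$, a tuple of projections extends
$\varphi$. Otherwise $U$ meets two orbits, so some equation $x_i=x_j$ holds on
a nonempty part $U'$ of $U$ and fails on the nonempty remainder $U''$. Let
$\vect h'$ and $\vect h''$ be $\cl D$-maps extending $\varphi|_{U'}$ and
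$\varphi|_{U''}$. Then the $\cl D$-map with components
$s\bigl(x_i,x_j,h'_q(\vect x),h''_q(\vect x)\bigr)$, $1\le q\le m$, extends
$\varphi$.
\end{proof}

\section{Finiteness and the least arity}

We can now prove the theorem of Lehtonen and Szendrei, in the following form.

\begin{theorem}
\label{main}
If $d$ is an integer with $d\ge k-1+k!\log_2k$, then each operation on $A$ is
$\cl D$-equivalent to one of arity $d$. In particular, this holds for
$d=k^k-k^{k-1}+1$.
\end{theorem}

There are finitely many $d$-ary operations, and a $\cl D$-map is a $\cl C$-map
whenever $\cl D\subseteq\cl C$. So the theorem has the following consequence.

\begin{corollary}[{\cite[Corollary~4.2]{LS}}]
If $\cl C$ is a discriminator clone on $A$, then the operations on $A$ fall
into finitely many $\cl C$-equivalence classes.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $m=d-k+1$, so that $k^{k!}\le2^m$, and let $f\colon A^n\to A$. The
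\emph{$f$-table} of a tuple $\vect a\in A^n$ is the function
$S_A\to A$, $\sigma\mapsto f(\sigma\vect a)$.

From each orbit in $A^n$ choose one tuple whose set of coordinates is an
initial segment $\{0,\ldots,r-1\}$ of $A$, and let $T$ be the set of chosen
tuples. Thus $\vect0\in T$, and all other members of $T$ have both $0$ and $1$
as coordinates. Partition $T$ according to $f$-tables into classes
$T_0,\ldots,T_{N-1}$, with $\vect0\in T_0$. Then $N\le k^{k!}\le2^m$. Let
$\vect c_j$ be a member of $T_j$ with the fewest distinct coordinates; in
particular, $\vect c_0=\vect0$. Define $\vect e_j\in A^d$ by
\[
\vect e_j=\bigl(\,0,\
\underbrace{\text{the binary digits of $j$}}_{m\text{ places}},\
\underbrace{\text{the elements of $\im(\vect c_j)\setminus\{0,1\}$,
then zeros}}_{k-2\text{ places}}\,\bigr).
\]
The tuples $\vect e_j$ lie in distinct orbits, because $j$ can be read off from
which coordinates of $\vect e_j$ equal the first. Moreover,
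\begin{equation}
\label{images}
\im(\vect e_j)=\im(\vect c_j)\subseteq\im(\vect a)
\qquad\text{for all $\vect a\in T_j$.}
\end{equation}
The equality holds because $\vect e_0$ and $\vect c_0$ are tuples of zeros,
while for $j>0$ each of $\vect e_j$ and $\vect c_j$ has both $0$ and $1$ as
coordinates. The inclusion holds by the choice of $\vect c_j$, since initial
segments are nested.

By \eqref{images} and Lemma~\ref{interp}, there are $\cl D$-maps
$\vect h\colon A^n\to A^d$ and $\vect h'\colon A^d\to A^n$ with
\[
\vect h(\vect a)=\vect e_j\quad\text{and}\quad\vect h'(\vect e_j)=\vect c_j
\qquad\text{for all $j$ and all $\vect a\in T_j$.}
\]
Let $g=f\circ\vect h'$. Every element of $A^n$ has the form $\sigma\vect a$
with $\sigma\in S_A$ and $\vect a\in T_j$ for some $j$. Using \eqref{commute},
and then the fact that $\vect c_j$ and $\vect a$ have the same $f$-table, we
get
\[
g\bigl(\vect h(\sigma\vect a)\bigr)
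=g(\sigma\vect e_j)=f(\sigma\vect c_j)=f(\sigma\vect a).
\]
Hence $f=g\circ\vect h$, and $f$ is $\cl D$-equivalent to the $d$-ary
operation $g$.

Finally, $d=k^k-k^{k-1}+1$ satisfies the hypothesis. For $k=2$ both sides of
the required inequality equal $3$, and for $k\ge3$ we have
\[
k-1+k!\log_2k\le(k-1)(1+k!)\le(k-1)k^{k-1}<d.\qedhere
\]
\end{proof}

Tables also show how far the arity can be lowered. Let $d(k)$ be the least $d$
such that each operation on $A$ is $\cl D$-equivalent to one of arity $d$. For
the upper bound below we count orbits as in \cite[Section~4]{LS}.

\begin{theorem}
\label{least}
Let $k\ge3$ and $\ell=\lceil k!\log_{k-1}k\rceil$. Then
$\ell\le d(k)\le\ell+k$. Consequently $d(k)/k!\to1$ as $k\to\infty$.
\end{theorem}

\begin{proof}
Note that $\ell$ is the least integer with $(k-1)^\ell\ge k^{k!}$.

For the lower bound, let $B=\{0,\ldots,k-2\}$ and consider the tuples
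$\vect a=(0,\ldots,k-2,\vect w)$ with $\vect w\in B^\ell$. There are at least
$k^{k!}$ of them, and $\sigma\vect a$ determines both $\sigma$ and $\vect a$.
So there is an operation $f$ such that every function $S_A\to A$ is the
$f$-table of one of these tuples. Suppose that $f=g\circ\vect h$, where $g$ is
$d$-ary and $\vect h$ is a $\cl D$-map. By \eqref{commute}, the $f$-table of
$\vect a$ is the $g$-table of $\vect h(\vect a)$. Also
$\vect h(\vect a)\in B^d$, since $t$ preserves $B$. Therefore
$(k-1)^d\ge k^{k!}$, that is, $d\ge\ell$.

For the upper bound, follow the proof of Theorem~\ref{main} with $d=\ell+k$.
All that is required of the tuples $\vect e_j\in A^d$ is that they lie in
distinct orbits and satisfy $\im(\vect e_j)=\im(\vect c_j)$. Take
$\vect e_0=\vect0$. Now let $2\le r\le k$ and $R=\{0,\ldots,r-1\}$. If
$\im(\vect c_j)=R$, then $f(\sigma\vect c_j)$ depends on $\sigma$ only through
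$\sigma|_R$, so there are at most $k^{k!/(k-r)!}$ such indices $j$. We have
$r^{(k-r)!}\ge k-1$: this is clear for $r=k$, and for $r<k$ it follows from
$r^{(k-r)!}\ge r^{k-r}\ge r(k-r)\ge k-1$. Hence
\[
r^{d-r}\ge r^\ell\ge(k-1)^{\ell/(k-r)!}\ge k^{k!/(k-r)!}.
\]
For these indices we may therefore take the $\vect e_j$ to be distinct tuples
of the form $(0,\ldots,r-1,\vect w)$ with $\vect w\in R^{d-r}$. The orbit of
such a tuple determines $r$ and $\vect w$, so all the $\vect e_j$ lie in
distinct orbits.
\end{proof}

\end{document}
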